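# A Banach space with only trivial isometries whose ultrapowers are transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\in[1,\infty)$ that is not an even integer, we construct a subspace of $L_p[0,1]$ whose only isometries are $\pm I$ and whose ultrapowers are transitive. It has Banach–Mazur distance $1$ from an almost transitive space. This solves a problem of Talponen and answers a question of Cabello Sánchez, Ferenczi and Randrianantoanina. The main tool is a unique factorization theorem for infinite tensor products in $L_p$, deduced from Hardin's extension theorem.

## 1. Introduction

All spaces are real, and *isometry* means linear surjective isometry. A Banach space $X$ with unit sphere $S_X$ is

- *transitive* if $\operatorname{Isom}(X)$ acts transitively on $S_X$;
- *almost transitive* if the orbits are dense in $S_X$;
- *asymptotically transitive* if for all $x,y\in S_X$ and $\varepsilon>0$ there is an automorphism $T$ with $Tx=y$ and $\|T\|,\|T^{-1}\|\le 1+\varepsilon$.

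Mazur's rotation problem asks whether every separable transitive space is a Hilbert space. Nonseparable counterexamples come from the known implications

$$\text{almost transitive}\ \Rightarrow\ \text{asymptotically transitive}\ \Rightarrow\ X_{\mathcal U}\text{ is transitive},$$

where $\mathcal U$ is any countably incomplete ultrafilter [3, 12]. To my knowledge, no example separating any of these three conditions was known.

Talponen asked in 2006 whether some asymptotically transitive space fails to be almost transitive [12, Problem 5.2]. The survey [3] asks whether transitivity of $X_{\mathcal U}$ implies anything about $\operatorname{Isom}(X)$, and calls this "perhaps the most interesting question concerning transitivity properties of ultraproducts". It adds that "it is even open whether there exists a Banach space with only trivial isometries whose ultrapowers are transitive". We construct such a space.

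**Theorem A.** *Let $p\in[1,\infty)$ not be an even integer. There are an infinite-dimensional almost transitive subspace $Y\subset L_p[0,1]$ and, for every finite group $\Gamma$, a subspace $X_\Gamma\subset L_p[0,1]$ such that:*

1. *$\operatorname{Isom}(X_\Gamma)\cong\{\pm I\}\times\Gamma$;*
2. *the Banach–Mazur distance between $X_\Gamma$ and $Y$ is $1$;*
3. *$X_\Gamma$ is asymptotically transitive, and for every countably incomplete $\mathcal U$ the ultrapower $(X_\Gamma)_{\mathcal U}$ is transitive and isometric to $Y_{\mathcal U}$.*

Trivial $\Gamma$ answers both questions. For $p>1$ the examples are uniformly convex and uniformly smooth.

A space has the *Daugavet property* if $\|I+T\|=1+\|T\|$ for all rank-one $T$. Dantas, Kaasik and Perreau recently constructed the first smooth, strictly convex Banach space with this property [5]. For $p=1$ we obtain one that is also almost transitive.

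**Theorem B.** *For $p=1$, the spaces $Y$ and $X_\Gamma$ are Gâteaux smooth and strictly convex, and have the Daugavet property.*

Section 7 contains a complementary result with an independent proof. A separable transitive space that is determined by its ultrapowers is isomorphic to a Hilbert space, and so is every microtransitive space. Mazur's problem itself is not settled here.

**Method.** Following Hardin [8], Gardella and Thiel [7, Section 2] study an isometry of a subspace of $L_p$ by dividing by a vector of full support. The isometry then becomes measure preserving and extends to all functions of the ratios. They use this to compare group algebras.

We use the same idea in both halves of the proof. Division by a vector changes only finitely many factors of an infinite tensor product, and this gives transitivity. The extension is multiplicative on ratios, so isometries must respect the factors, and this gives rigidity. The absorption argument is modelled on familiar ones for infinite tensor products of matrix algebras, as in [10].

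## 2. Tensor products in $L_p$

Fix $p$ as in Theorem A. A *pointed space* is a closed subspace $E\subset L_p(P)$ containing the constant $1$, where $P$ is a probability measure on a standard Borel space. It is *full* if every nonzero element is nonzero almost everywhere. A *block* is a pointed space with $2\le\dim E<\infty$.

An *affine block* is the space of affine functions on $\mathbb R^d$, $d\geq1$, inside $L_p(\mu)$. Here $\mu$ is an absolutely continuous probability measure with finite $p$-th moment. Affine blocks are full.

We use the following form of Hardin's theorem [8, Theorems 2.2 and 4.2], which builds on work of Plotkin and of Rudin [11].

**Hardin's theorem.** *Let $E\subset L_p(P)$ be pointed, let $U:E\to L_p(P')$ be linear and norm preserving, and suppose $u=U1$ is nonzero almost everywhere. For $f_1,\dots,f_k\in E$, the law of $(f_1,\dots,f_k)$ under $P$ equals the law of $(Uf_1/u,\dots,Uf_k/u)$ under $|u|^pP'$.*

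In particular,

$$u\,U(fg)=Uf\,Ug\qquad\text{whenever } f,\ g,\ fg\in E. \tag{1}$$

Also, for $s\ge0$ and $f,g\in E$ with $f\neq0$ almost everywhere,

$$\int |g|^{p+s}|f|^{-s}\,dP=\int |Ug|^{p+s}|Uf|^{-s}\,dP'. \tag{2}$$

Let $E_n\subset L_p(P_n)$ be a finite or infinite sequence of pointed spaces. Their tensor product $\bigotimes E_n$ is the closed span in $L_p(\prod P_n)$ of the finite products $f_1(t_1)\cdots f_k(t_k)$ with $f_i\in E_i$.

Write $E\sim_\varepsilon F$ if there is a linear bijection $T:E\to F$ with

$$T1=1,\qquad e^{-\varepsilon}\|f\|\le\|Tf\|\le e^{\varepsilon}\|f\|.$$

Permuting or regrouping factors does not change a tensor product up to $\sim_0$.

**Lemma 1.** *If $E_n\sim_{\varepsilon_n}F_n$ and $\sum\varepsilon_n\le\varepsilon$, then $\bigotimes E_n\sim_\varepsilon\bigotimes F_n$.*

*Proof.* Let $T_n$ be the given maps. For $f_i\in E_n$ and $L_p$-functions $g_i$ of the other variables, Fubini's theorem gives

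$$\Big\|\sum_i T_nf_i\otimes g_i\Big\|^p=\int\Big\|T_n\sum_i g_i(\tau)f_i\Big\|^p\,d\tau .$$

So applying $T_n$ in one variable changes norms by a factor between $e^{-\varepsilon_n}$ and $e^{\varepsilon_n}$. The maps $T_1\otimes\dots\otimes T_k$ therefore satisfy the required bounds. They are compatible because $T_n1=1$, and they extend to a bijection of the closures. ∎

If $x\in S_E$ is nonzero almost everywhere, define the pointed space

$$E^x=\{f/x:f\in E\}\subset L_p(|x|^pP).$$

The map $f\mapsto f/x$ is an isometry $E\to E^x$ that sends $x$ to $1$. Directly from the definitions,

$$(E\otimes F)^{x\otimes1}=E^x\otimes F. \tag{3}$$

Now let $X=\bigotimes V_n$, where the $V_n$ are blocks. For a set $S$ of indices put $X_S=\bigotimes_{n\in S}V_n\subset X$, and write $X_{\ne n}$ when $S$ is the complement of $\{n\}$. If $S$ is finite and $(e_i)$ is a basis of $X_S$, every $x\in X$ has the form

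$$x=\sum_i e_ix_i,\qquad x_i\in X_{S^c}. \tag{4}$$

Indeed, this holds on a dense subspace. The coefficient maps are bounded, since they are given by integration against functions biorthogonal to the $e_i$. Thus almost all sections of $x$ in the variables of $S$ belong to $X_S$.

Say that a measurable function *ignores $n$* if it agrees almost everywhere with a function of the variables other than $t_n$.

**Lemma 2.**

*(a) A function that ignores every $n\in S$ agrees almost everywhere with a function of the variables outside $S$.*

*(b) If every $V_n$ is full, then $X$ is full.*

*(c) Suppose $X$ is full, $x,y\in X$ and $x\ne0$. If the sections of $x$ and $y$ in the variable $t_n$ are almost always linearly dependent, then $y/x$ ignores $n$.*

*(d) If every $V_n$ is full and strictly convex, then $X$ is strictly convex.*

*(e) If every $V_n$ is affine, then any polynomial in finitely many elements of $X$ is either zero almost everywhere or nonzero almost everywhere.*

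*Proof.* (a) After composing with $\arctan$, we may assume the function is bounded. It is fixed by integration over any finite set of variables from $S$. These operators converge strongly on $L_2$ to integration over all variables of $S$.

(b) Apply (4) with $S=\{n\}$. Since $V_n$ is full, $\{x=0\}$ and $\bigcap_i\{x_i=0\}$ differ by a null set. So the indicator of $\{x=0\}$ ignores every $n$, and it is constant by (a).

(c) In the expansions (4), all minors $x_iy_j-x_jy_i$ vanish. Hence $x_jy=y_jx$ for each $j$. Some $x_j$ is nonzero, and therefore nonzero almost everywhere. Then $y/x=y_j/x_j$.

(d) Only $p=1$ needs proof. Suppose $x,y\neq0$ and $\|x+y\|=\|x\|+\|y\|$. Then $xy\ge0$ almost everywhere, so the same norm identity holds for almost all sections in $t_n$. These sections are therefore linearly dependent. By (b), (c) and (a), $y/x$ is constant.

(e) By (4), the function is a polynomial in $t_n$ whose coefficients are functions of the other variables. A nonzero polynomial vanishes only on a Lebesgue null set. Hence the indicator of the zero set ignores every $n$, and (a) applies. ∎

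## 3. Universal sequences

Call a sequence of blocks $(V_n)$ *universal* if, for every block $E$ and every $\varepsilon>0$, there are infinitely many $n$ with $V_n\sim_\varepsilon E$.

Universal sequences exist. Up to $\sim_0$, a block of dimension $d+1$ is described by a norm on $\mathbb R^{d+1}$, with $1$ as first basis vector. Any set of such norms is separable under uniform convergence on the Euclidean sphere. Choose a countable dense family of blocks in each dimension and list every member infinitely often.

**Proposition 3.** *If $(V_n)$ and $(W_n)$ are universal, then $\bigotimes V_n\sim_\varepsilon\bigotimes W_n$ for every $\varepsilon>0$.*

*Proof.* We match the two index sets by a back-and-forth argument. At an odd step $k$, take the least unmatched $n$ and match it with an unmatched $m$ such that $V_n\sim_{\varepsilon2^{-k}}W_m$. At even steps, interchange the two sequences. This produces a bijection with total error at most $\varepsilon$. Apply Lemma 1. ∎

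**Proposition 4.** *Every countable family of full, strictly convex blocks is contained in a sequence $(W_n)$ of such blocks, each repeated infinitely often, for which $Y=\bigotimes W_n$ is almost transitive.*

*Proof.* For each finite tuple of full, strictly convex blocks, fix a countable dense subset $D(E_1,\dots,E_k)$ of the unit sphere of $E_1\otimes\dots\otimes E_k$. Close the given family under the operations

$$(E_1,\dots,E_k)\longmapsto(E_1\otimes\dots\otimes E_k)^x,\qquad x\in D(E_1,\dots,E_k).$$

The resulting family $\mathcal D$ is countable, and its members are full and strictly convex by Lemma 2. Let $(W_n)$ list each member of $\mathcal D$ infinitely often.

Take $x\in D(W_1,\dots,W_k)$. By (3),

$$Y^x=W\otimes W_{k+1}\otimes W_{k+2}\otimes\cdots,\qquad W=(W_1\otimes\dots\otimes W_k)^x\in\mathcal D .$$

This list again contains each member of $\mathcal D$ infinitely often, so it is a rearrangement of $(W_n)$. Hence $Y^x\sim_0Y$, and some isometry of $Y$ sends $x$ to $1$.

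These vectors $x$ are dense in $S_Y$. So the orbit of $1$ is dense, and therefore every orbit is dense. ∎

## 4. Unique factorization

We need one algebraic fact about affine functions $a,b,c,d$ on $\mathbb R^k$:

$$\text{if $a,b$ are linearly independent and } ac=bd,\text{ then } c\in\mathbb Rb. \tag{5}$$

To see this, homogenize to linear forms in $k+1$ variables. The form $b$ is prime and does not divide $a$, so it divides $c$. In an affine block it suffices that $ac=bd$ hold almost everywhere.

**Theorem 5.** *Let $X=\bigotimes V_n$ and $X'=\bigotimes V'_m$ be tensor products of affine blocks, and let $U:X\to X'$ be an isometry. For every $n$ there are an index $m$, an isometry $A:V_n\to V'_m$ and a function $z$ that ignores $m$ such that*

$$Uv=z\cdot Av\qquad(v\in V_n).$$

*Proof.* By Lemma 2(b), $u=U1$ is nonzero almost everywhere, so Hardin's theorem applies. Put

$$R=U(V_n)/u,\qquad Z=U(X_{\ne n})/u.$$

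By (1), (4) and the surjectivity of $U$,

$$X'=u\cdot\operatorname{span}(RZ). \tag{6}$$

Let $S$ be the set of indices $m$ that some element of $R$ does not ignore. By Lemma 2(a), $R$ consists of functions of the variables in $S$. Since $\dim R\ge2$, the set $S$ is nonempty.

*Step 1: every element of $Z$ ignores every $m\in S$.*

Choose $v\in V_n$ such that $Uv/u$ does not ignore $m$. Expand $f=Uv$ and $u$ in a basis of $V'_m$, as in (4). By Lemma 2(c), some minor $f_iu_j-f_ju_i$ is not the zero function. By Lemma 2(e), it is nonzero almost everywhere. Thus the sections of $f$ and $u$ in $t_m$ are almost always linearly independent.

For $y\in X_{\ne n}$, equation (1) gives

$$f\cdot Uy=u\cdot U(vy).$$

By (5), almost every section of $Uy$ is a multiple of the corresponding section of $u$. Lemma 2(c) shows that $Uy/u$ ignores $m$.

*Step 2: $S$ is finite.*

By Step 1 and Lemma 2(a), $Z$ consists of functions of the variables outside $S$. Write $\tau$ for those variables and $u_\tau$ for the corresponding section of $u$.

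Let $F\subset S$ be finite. Express a basis of $X'_F$ by means of (6), and fix $\tau$. This gives $X'_F\subset u_\tau R$ for almost every $\tau$. Therefore

$$2^{|F|}\le\dim X'_F\le\dim R,$$

and $S$ is finite.

Now take $F=S$. Since $uR\subset X'$, formula (4) gives the reverse inclusion. Hence

$$u_\tau R=X'_S\qquad\text{for almost every }\tau. \tag{7}$$

Fix one such $\tau_0$ and put $w=u_{\tau_0}$. Then $w$ is a nonzero element of $X'_S$, and $R=X'_S/w$.

*Step 3: $S$ has one element.*

Otherwise choose nonconstant $a$ and $b$ in two different factors of $X'_S$. The functions

$$r_1=1/w,\quad r_2=a/w,\quad r_3=b/w,\quad r_4=ab/w$$

are linearly independent elements of $R$ with $r_1r_4=r_2r_3$. Write $r_i=Uv_i/u$ with $v_i\in V_n$. The $v_i$ are linearly independent, and Hardin's theorem gives $v_1v_4=v_2v_3$. This contradicts (5).

*Step 4: conclusion.*

Let $S=\{m\}$. By (7), $u_\tau V'_m=wV'_m$ for almost every $\tau$. Choose $a\in V'_m$ linearly independent of $w$. Then $au_\tau=wb_\tau$ for some $b_\tau\in V'_m$, so $u_\tau\in\mathbb Rw$ by (5).

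Thus $z_0=u/w$ ignores $m$, and $U(V_n)=uR=z_0V'_m$. In particular $z_0\in L_p$. Put $z=z_0/\|z_0\|$. By independence, multiplication by $z$ preserves the norm of $V'_m$. Hence $Av=Uv/z$ defines the required isometry. ∎

## 5. Blocks with prescribed isometries

We mark finitely many lines in a block by means of small singularities of the measure.

Let $L$ be a finite nonempty set of nonconstant, pairwise nonproportional affine functions on $\mathbb R^d$. Give each $\ell\in L$ a *label* $\alpha(\ell)\in(0,1)$. Let $\mu_\ell$ be the probability measure with density proportional to

$$|\ell(t)|^{\alpha(\ell)-1}e^{-|t|^2}.$$

Let $\mu_0$ be a finite mixture of nondegenerate Gaussian measures, and let $0<\eta<1$. The affine block $V$ defined by

$$\mu=(1-\eta)\mu_0+\frac{\eta}{|L|}\sum_{\ell\in L}\mu_\ell$$

is called a *marked block*, and the lines $\mathbb R\ell$ are its *marked lines*.

Marked blocks are strictly convex, also when $p=1$. Indeed, two linearly independent affine functions have opposite signs on a nonempty open set, and $\mu$ has positive density.

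**Lemma 6.** *An isometry between marked blocks maps each marked line onto a marked line with the same label.*

*Proof.* For $0\ne f\in V$ put

$$a(f)=\sup\Big\{s\in[0,1):\int|g|^{p+s}|f|^{-s}\,d\mu<\infty\ \text{ for all }g\in V\Big\}.$$

By (2), isometries preserve $a$. It suffices to show that $a(f)=\alpha(\ell)$ when $f\in\mathbb R\ell$, and that $a(f)=1$ off the marked lines.

Let $s<1$. The integral against $\mu_0$ is finite. If $f\notin\mathbb R\ell$, the integral against $\mu_\ell$ is finite too. This is clear when $f$ is constant. If the linear parts of $f$ and $\ell$ are independent, use $f$ and $\ell$ as two affine coordinates; each singularity is integrable in its own coordinate. If the linear parts are proportional, the singularities lie on distinct parallel hyperplanes. In all cases the Gaussian factor gives convergence at infinity.

If $f\in\mathbb R\ell$, the singularity against $\mu_\ell$ is $|\ell|^{\alpha(\ell)-1-s}$. The integrals are then finite for all $g$ exactly when $s<\alpha(\ell)$. ∎

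**Lemma 7.** *For every block $E$ and $\varepsilon>0$ there is a marked block $V\sim_\varepsilon E$ with $\operatorname{Isom}(V)=\{\pm I\}$. Its labels can be chosen outside any given finite set.*

*Proof.* Let $1,e_1,\dots,e_d$ be a basis of $E$. Approximate the $e_i$ in $L_p$ by simple functions and add small independent Gaussian variables. The law $\mu_0$ of the resulting vector is a finite mixture of nondegenerate Gaussians. On $\mathbb R^d$, with coordinates $\xi_1,\dots,\xi_d$, mark

$$\ell_0=1+\xi_1,\qquad \ell_i=\xi_i\quad(1\le i\le d),\qquad \ell_{d+1}=\ell_0+\dots+\ell_d,$$

using distinct labels outside the given set. If the approximation is close enough and $\eta$ is small enough, the map $1\mapsto1$, $e_i\mapsto \xi_i$ shows that $E\sim_\varepsilon V$.

By Lemma 6, an isometry of $V$ is diagonal in the basis $\ell_0,\dots,\ell_d$ and has $\ell_0+\dots+\ell_d$ as an eigenvector. It is therefore scalar. ∎

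**Lemma 8.** *For every finite group $\Gamma$ there is a marked block $V$ with $\operatorname{Isom}(V)=\{\pm I\}\times\Gamma$, where $\Gamma$ fixes $1$.*

*Proof.* Use coordinates $(\xi_\gamma,\zeta_\gamma)_{\gamma\in\Gamma}$ and the standard Gaussian measure $\mu_0$. Mark the following $4+|\Gamma|$ families, with one label for each family and different labels for different families:

$$\{\xi_\gamma\}_\gamma,\quad\{\zeta_\gamma\}_\gamma,\quad\{1+\xi_\gamma\}_\gamma,\quad\{1+\zeta_\gamma\}_\gamma,\quad\{\xi_\gamma+\zeta_{\gamma\delta}\}_\gamma\quad(\delta\in\Gamma).$$

Left translation of the indices preserves $\mu$. So $\Gamma$ acts faithfully by isometries fixing $1$.

Let $A$ be any isometry. By Lemma 6, $A\xi_\gamma=a_\gamma\xi_{\pi(\gamma)}$ and $A\zeta_\gamma=b_\gamma\zeta_{\rho(\gamma)}$ for permutations $\pi$ and $\rho$. The last families force

$$a_\gamma=b_{\gamma\delta},\qquad\rho(\gamma\delta)=\pi(\gamma)\delta\qquad(\gamma,\delta\in\Gamma).$$

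Hence all the coefficients equal one number $c$, and $\rho=\pi$ is a left translation.

The third family puts $A1$ in the span of $1$ and the $\xi_\gamma$. The fourth puts it in the span of $1$ and the $\zeta_\gamma$. Thus $A1$ is constant, and the third family then gives $A1=c$. So $c=\pm1$, as required. ∎

## 6. Proofs of Theorems A and B

**Construction.** Take a universal sequence $(E_n)$. Let $V_1$ be the block of Lemma 8. For $n\ge2$, use Lemma 7 to choose $V_n\sim_{1/n}E_n$ with only trivial isometries and with labels not used before. The sequence $(V_n)$ is universal. Its members are pairwise nonisometric by Lemma 6. Put

$$X_\Gamma=\bigotimes V_n.$$

Let $Y$ be the almost transitive space given by Proposition 4, starting from the blocks used for the trivial group. Its sequence of blocks is also universal. All these spaces embed isometrically in $L_p[0,1]$, since the underlying probability spaces are standard.

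**Proof of Theorem A(1).** Let $U$ be an isometry of $X_\Gamma$. By Theorem 5, for each $n$ we have $Uv=z_nA_nv$ on $V_n$. Here $A_n:V_n\to V_m$ is an isometry and $z_n$ ignores $m$.

Since the blocks are pairwise nonisometric, $m=n$. Lemmas 7 and 8 give $A_n1=\pm1$. Thus $U1=\pm z_n$ ignores $n$. This holds for every $n$, so $U1$ is constant by Lemma 2(a). Replacing $U$ by $-U$ if necessary, we may assume $U1=1$.

Now $U$ restricts to an isometry of each $V_n$ that fixes $1$. This restriction is an element $\gamma\in\Gamma$ for $n=1$, and it is the identity for $n\ge2$. By (1),

$$U(v_1\cdots v_k)=Uv_1\cdots Uv_k\qquad(v_i\in V_i).$$

Hence $U=\gamma\otimes I$. Conversely, each $\pm\gamma\otimes I$ is an isometry, by the proof of Lemma 1. ∎

**Proof of Theorem A(2) and (3).** Part (2) is Proposition 3.

Let $x,y\in S_{X_\Gamma}$. Conjugate isometries of $Y$ by the isomorphisms from part (2). Since $Y$ is almost transitive, we obtain automorphisms $T_k$ of $X_\Gamma$ with

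$$\|T_k\|\to1,\qquad\|T_k^{-1}\|\to1,\qquad T_kx\to y.$$

Choose a functional $\varphi$ with $\|\varphi\|=\varphi(x)=1$. The operators $T_k+\varphi(\cdot)(y-T_kx)$ send $x$ to $y$. They are invertible for large $k$, and their norms and those of their inverses tend to $1$. So $X_\Gamma$ is asymptotically transitive.

If $\mathcal U$ is countably incomplete, there are $\varepsilon_i>0$ with $\lim_{\mathcal U}\varepsilon_i=0$. An ultraproduct of isomorphisms $T_i$ with $\|T_i\|,\|T_i^{-1}\|\le1+\varepsilon_i$ is an isometry. Every unit vector of the ultrapower is represented by unit vectors, so asymptotic transitivity makes the ultrapower transitive. In the same way, part (2) makes it isometric to $Y_{\mathcal U}$. ∎

**Proof of Theorem B.** Let $p=1$, and let $X=\bigotimes V_n$ be either $X_\Gamma$ or $Y$. By Lemma 2, $X$ is full and strictly convex. A function that is nonzero almost everywhere has a unique norming functional on $L_1$. By the Hahn–Banach theorem, $X$ is therefore smooth.

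The Daugavet equation passes to positive multiples and to norm limits. So it suffices to treat $T=\varphi(\cdot)x$, where $\|\varphi\|=\|x\|=1$ and $x\in X_{\{1,\dots,m\}}$. Fix $\varepsilon>0$ and $N\ge2$. Enlarging $m$, choose a unit vector $y\in X_{\{1,\dots,m\}}$ with $\varphi(y)>1-\varepsilon$.

Let $E$ be $L_1$ of the uniform probability on $N$ points, and put $h_i=N\mathbf 1_{\{i\}}$. By universality, there are $n>m$ and a map $B$ witnessing $E\sim_\varepsilon V_n$. The vectors $y_i=y\cdot Bh_i$ have average $y$ and satisfy

$$\|y_i\|\le e^\varepsilon,\qquad \|x+y_i\|\ge e^{-\varepsilon}\|x\otimes1+y\otimes h_i\|\ge e^{-\varepsilon}(2-2/N).$$

For some $i$ we have $1-\varepsilon<\varphi(y_i)\le e^\varepsilon$, and then

$$\|(I+T)y_i\|\ge e^{-\varepsilon}(2-2/N)-(e^\varepsilon-1).$$

Letting $\varepsilon\to0$ and $N\to\infty$ gives $\|I+T\|=2$. ∎

## 7. A complement: spaces determined by their ultrapowers

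The spaces in Theorem A are not determined by their ultrapowers. For spaces that are, the isomorphic part of Mazur's problem has a positive answer.

A separable space $X$ is *$\omega$-categorical* if every separable space having an ultrapower isometric to an ultrapower of $X$ is isometric to $X$. By the Ryll-Nardzewski theorem for metric structures [1, Section 12], such a space has the following property.

**(K)** For all sequences $x_n,y_n\in S_X$ there are isometries $g_n$ such that $(g_nx_n,g_ny_n)$ has a convergent subsequence.

A space is *microtransitive* [2] if it is transitive and, for every $\varepsilon>0$, there is $\delta>0$ such that any two unit vectors at distance at most $\delta$ are related by an isometry $T$ with $\|T-I\|\le\varepsilon$. Whether such a space is a Hilbert space is asked in [3]. Cabello Sánchez proved that it is isomorphic to one when one can take $\delta=\varepsilon/\Lambda$ with $\Lambda<3$ [4].

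**Theorem C.** *If $X$ is microtransitive, or if $X$ is separable, transitive and $\omega$-categorical, then $X$ is isomorphic to a Hilbert space.*

*Proof.* From $\omega$-categoricity we use only (K).

*Step 1: there is $\delta\in(0,1]$ such that, whenever $x,x',y\in S_X$ and $\|x-x'\|\le\delta$, some isometry $T$ satisfies $Tx'=x$ and $\|Ty-y\|\le1/4$.*

This is immediate in the microtransitive case. In the other case, suppose there are counterexamples $(x_n,x_n',y_n)$ with $\|x_n-x_n'\|\to0$. By (K), we may assume $x_n\to x$ and $y_n\to y$.

Effros's theorem [6] says that a continuous transitive action of a Polish group on a Polish space has open orbit maps. Hence there are isometries $g_n,h_n\to I$ strongly with $g_nx=x_n$ and $h_nx=x'_n$. For large $n$, the isometry $g_nh_n^{-1}$ has the required properties, a contradiction.

*Step 2: the modulus of smoothness of $X$ is $O(t^2)$.*

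Put

$$\omega(x,h)=\|x+h\|+\|x-h\|-2\|x\|,\qquad\rho(t)=\sup\{\omega(x,h):\|x\|=1,\ \|h\|\le t\}.$$

The function $\omega(x,\cdot)$ is convex, nonnegative and zero at $0$. Fix $t>0$ and unit vectors $x,y$ with $\omega(x,ty)\ge\rho(t)/2$. For $x'$ and $T$ as in Step 1, convexity gives

$$\tfrac12\rho(t)\le\tfrac12\omega(x,2tTy)+\tfrac12\omega\big(x,2t(y-Ty)\big)\le\tfrac12\omega(x',2ty)+\tfrac14\rho(t).$$

Thus $\omega(x',2ty)\ge\rho(t)/2$ for every unit vector $x'$ within $\delta$ of $x$.

For $0\le s\le\delta/2$, the vector $x+sy$ has norm in $[1/2,3/2]$, and its normalization is within $\delta$ of $x$. By homogeneity,

$$\omega(x+sy,3ty)\ge\rho(t)/4.$$

Sum this over $s=3tk$ for $0\le k\le\lfloor\delta/(6t)\rfloor$. The left sides are consecutive second differences of the $1$-Lipschitz function $s\mapsto\|x+sy\|$, so their sum is at most $6t$. There are at least $\delta/(6t)$ terms. Therefore $\rho(t)\le144\,t^2/\delta$.

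*Step 3: the dual.*

By Step 2, $X$ is uniformly smooth and hence reflexive. The duality map $J:S_X\to S_{X^*}$ is onto and equivariant, so $X^*$ is transitive. The norm of a reflexive space has a point of Fréchet differentiability, so transitivity makes $X^*$ uniformly smooth. Thus $J$ is an equivariant uniform homeomorphism, and both microtransitivity and (K) pass to $X^*$.

Steps 1 and 2 now apply to $X^*$ as well. A quadratic modulus of smoothness implies type $2$, and type $2$ of $X^*$ implies cotype $2$ of $X$. By Kwapień's theorem [9], a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. ∎
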